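# Proof of the Griffiths phase in the S=1 random antiferromagnetic Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the weakly disordered $S=1$ antiferromagnetic Heisenberg chain has a gapless Haldane (Griffiths) phase, which was previously known from approximate renormalization and numerics. Starting from the recently established gap of the pure chain, we bound the gap of every long even ring with couplings in $(0,1]$ in terms of its worst rare region. For power-law disorder of small strength $\delta$, the gap exponent satisfies $\delta\le z'\le C\delta<1$ and the staggered susceptibility is finite. Haldane edge states occur wherever $z'<1$, and this regime ends at or before $\delta=1$. For diluted power-law disorder we also obtain a singular Griffiths phase, $1<z'<\infty$.

PACS Nos.: 75.10.Pq, 05.50.+q, 64.60.Ak

## 1. Introduction

Bond disorder acts differently on half-integer and integer spin Heisenberg chains. According to the strong-disorder renormalization group (SDRG), any randomness drives the $S=1/2$ chain into the random-singlet phase (RSP) [1]. The $S=1$ chain has a Haldane gap [2] and is expected to pass through a Griffiths phase first [3].

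Lajkó [4] studied the $S=1$ random antiferromagnetic Heisenberg chain (RAHC) with several decimation schemes. He found a nonsingular Griffiths phase below the disorder strength $\delta_1=0.29(6)$, followed by a singular one up to $\delta_c=1.01(3)$. Density-matrix and tensor-network calculations support this picture [5,6]. Decimation is uncontrolled at weak disorder, and simulations cannot sample arbitrarily rare regions. To our knowledge, neither Griffiths regime has been proved to exist.

On the rigorous side, the gap of the pure chain was obtained in 2026 by a computer-assisted proof [7]. Perturbative stability theory, such as Ref. [8] for the AKLT chain, requires every bond to change only slightly, whereas the RAHC has a positive density of arbitrarily weak bonds. Recent gap bounds based on the Lee–Yang theorem [9] require a field at every site.

Here we use the Lee–Yang theorem at zero field to compare boundary conditions in the loop representation of the chain. Long loops can then be dominated by a layered Ising model, which controls rare regions of all sizes at once.

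Section 2 defines the model and states the results. Section 3 develops the comparison method, and Section 4 applies it. Section 5 relates the results to previous estimates.

## 2. The random antiferromagnetic Heisenberg chain and its gap exponent

Consider the $S=1$ ring

$$H=\sum_{i=1}^{L}J_i\,\vec S_i\cdot\vec S_{i+1},\qquad 0<J_i\le1,\quad L\text{ even}.\tag{1}$$

Its ground state is a unique singlet [10]. Let $\Delta_L$ be its gap, and let $\Delta_L^{\rm op}$ be the gap of the open chain with $J_L=0$.

In the random model the couplings are independent. With probability $f\in(0,1]$ a coupling is drawn from

$$p_\delta(J)=\delta^{-1}J^{-1+1/\delta},\qquad0<J\le1,\tag{2}$$

and otherwise it equals 1. The model of Ref. [4] is $f=1$. Define

$$z'=\inf\{a>0:\ {\rm Prob}(\Delta_L\ge L^{-a})\to1\text{ as }L\to\infty\},\tag{3}$$

with $\inf\emptyset=\infty$. This is the exponent measured numerically from the low-gap tail ${\rm Prob}(\Delta_L\le t)\sim Lt^{1/z'}$. The nonsingular Griffiths phase has $0<z'<1$, the singular one has $1<z'<\infty$, and the RSP has $z'=\infty$.

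Our first result is deterministic. The worst rare region of a sample is measured by

$$X=\max_I\sum_{i\in I}\Big(\ln\frac1{J_i}-\varepsilon\Big),\tag{4}$$

where $I$ runs over all arcs, including the empty arc and the whole ring.

**Theorem 1.** *There are absolute constants $\varepsilon,C_0,L_0>0$ such that every ring (1) with $L\ge L_0$ satisfies*

$$\Delta_L\ge C_0^{-1}e^{-C_0X}.$$

**Theorem 2.**

*(a) If $f\delta<\varepsilon$, then $z'<\infty$. More precisely, for some $\alpha>0$,*

$${\rm Prob}(\Delta_L\le t)\le L\,(C_0t)^{\alpha/C_0}\qquad(L\ge L_0,\ t>0).\tag{5}$$

*(b) For all $f$ and $\delta$, we have $z'\ge\delta/2$. If $z'<1$, then $z'\ge\delta$, and*

$${\rm Prob}\big(\Delta^{\rm op}_L\le e^{-L^b}\big)\to1\qquad\text{for every }0<b<1-z'.$$

*(c) Let $f=1$ and $\delta\le\delta_0:=\min\{\varepsilon/2,\,1/(16C_0)\}$. Then (5) holds with $\alpha=1/(2\delta)$, and*

$$\delta\le z'\le2C_0\delta<1.$$

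*The mean staggered susceptibility per site at zero temperature is bounded uniformly in $L$.*

Parts (a) and (b) give $1<z'<\infty$ whenever $\delta>2$ and $f<\varepsilon/\delta$.

We rely on two earlier results. Below, $c$ and $C$ denote positive constants.

- **Haldane gap** (Ref. [7], main theorem). For $J_i\equiv1$ and even $L\ge60$, one has $\Delta_L>\frac4{105}\ln\frac{80}{79}$.
- **Clustering** (Ref. [11], Theorem 2, together with the spectral bound $e^{-\gamma t}$). If $\Delta_L\ge\gamma$ and $\gamma\le1$, then

$$\big|\langle S^z_x\,e^{-t(H-E_0)}S_y^z\rangle\big|\le Ce^{-c\gamma\max(|x-y|,\,t)}.\tag{6}$$

## 3. Loop-comparison method

### 3.1 Random loops and the lowest gap

Write each $\vec S_x$ as a sum of two spins $1/2$. Up to a constant, $H$ is a restriction of

$$\hat H=-\sum_eJ_eP_e .$$

Here $e$ runs over the four edges joining the spins $1/2$ across each bond, and $P_e$ is the singlet projector.

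In the Marshall basis, the lowest state of $\hat H$ at each magnetization is unique and positive [10]. It is therefore symmetric in the two spins of every site. So $H$ and $\hat H$ have the same ground states, and the gap of $H$ is at least that of $\hat H$. This also holds for open chains.

**Lemma 1.** *If the ground-state autocorrelation of some $S_x^z$ on the ring is $O(e^{-\gamma t})$, then $\Delta_L\ge\gamma$.*

*Proof.* Let $\Delta^{(1)}$ be the lowest excitation energy of $\hat H$ with nonzero spin. By positivity, $S_x^+$ has a nonzero matrix element between the lowest states of magnetization 0 and 1. Hence $\Delta^{(1)}\ge\gamma$. It remains to exclude lower singlets.

Label the Marshall basis by occupation vectors $n\in\{0,1\}^{2L}$. Give an operator $G$ the symbol $\sum G(n,n')z^nw^{1-n'}$. For $s\ge0$, the two-spin gate $1+2sP_e$ has symbol

$$(z_1+w_1)(z_2+w_2)+s(z_1+z_2)(w_1+w_2).$$

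Dividing by $(z_1+z_2)(z_2+w_2)$ gives $M(z_1)+sM(w_2)$, where $M(z)=(z+w_1)/(z+z_2)$. If all variables lie in the upper half-plane, $M$ maps that half-plane to a convex set not containing 0. So the symbol has no zero there; it is called *stable*.

Operators with stable symbols preserve stability [12]. By the Trotter formula and Hurwitz's theorem, $e^{-t\hat H}$ has a stable symbol. A probability measure with a stable generating polynomial is negatively associated [13]. Thus, under the weights $\langle n|e^{-t\hat H}|n'\rangle$, increasing functions of $n$ and increasing functions of $n'$ have nonnegative covariance.

Let $\phi$ be a real excited eigenvector with excitation energy $E$, scaled so that $|\phi(n)|\le1/2$. Put $N=\sum_v n_v=\sum_v n'_v$. Both $N+\phi$ and $N-\phi$ are increasing. Adding their two mixed covariances, as in Newman's argument [14], gives

$${\rm Cov}\big(\phi(n),\phi(n')\big)\le{\rm Var}\,N=O\big(e^{-\Delta^{(1)}t}\big).$$

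The left side is asymptotic to a positive multiple of $e^{-Et}$. Hence $E\ge\Delta^{(1)}$. ∎

We use the loop representation of $e^{-\beta\hat H}$ due to Aizenman and Nachtergaele [15]. Each spin $1/2$ carries a periodic time line of length $\beta$. *Bridges* are placed on each edge $e$ by a Poisson process of rate $J_e/2$. A loop follows a line, crosses every bridge it meets, and reverses its time direction there. The measure $\mathsf P$ is the Poisson measure reweighted by $2^{\#\text{loops}}$.

Give each loop an independent uniform sign $\sigma$. Write $u\leftrightarrow v$ if the space-time points $u$ and $v$ lie on the same loop. Then $\mathsf E\,\sigma_u\sigma_v=\mathsf P(u\leftrightarrow v)$, and

$$4(-1)^{x-y}\langle S_x^z(0)S_y^z(t)\rangle=\sum_{u\text{ at }(x,0)}\ \sum_{v\text{ at }(y,t)}\mathsf P(u\leftrightarrow v).\tag{7}$$

Our estimates are uniform in $\beta$. We let $\beta\to\infty$ at fixed $L$ and fixed time range, so that ground-state bounds apply to (7).

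Adding a bridge changes the number of loops by at most one. Consequently:

> (F) In any region, the joint densities of any number of bridges are at most 1, even after conditioning on the bridges outside that region.

Let $d(u,v)$ be the larger of the spatial and temporal distances. Let $R(u)$ be the largest distance from $u$ reached by its loop. A *box* is a set $\Lambda=W\times[t_1,t_2]$, where $W$ is an interval of sites. Its size is $|\Lambda|=|W|+t_2-t_1$.

**Lemma 2.** *Let $A$ be a box, possibly of zero height, and let $r\ge3$. Suppose that $\mathsf P(u\leftrightarrow v)\le\eta\le1$ whenever $u\in A$ and $r-2\le d(u,v)\le r+3$. Then*

$$\mathsf P\big(R(u)\ge r\text{ for some }u\in A\big)\le C(|A|+r)^4\eta^{1/3}.$$

*Here $\mathsf P$ may be conditioned on the bridges in a region farther than $r+3$ from $A$.*

*Proof.* On the lines near $A$, place a time mesh of spacing at most $\tau=\eta^{1/3}$ that contains the top and bottom times of $A$. It has $O((|A|+r)^2/\tau)$ points. By (F), some mesh interval contains two bridge ends with probability $O((|A|+r)^2\tau)$.

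Otherwise, every point in the meshed region is connected to a mesh point within distance $\tau$. The event then forces a connection between two mesh points of the kind in the hypothesis. A union bound over such pairs finishes the proof. ∎

By (6), (7) and Lemma 2, a ring with $\Delta_L\ge\gamma$, where $\gamma\le1$, satisfies

$$\mathsf P(R(u)\ge r)\le Cr^4e^{-c\gamma r}.\tag{8}$$

### 3.2 Comparison of boundary conditions

The boundary $\partial\Lambda$ of a box consists of its top, its bottom, and the lines of those sites of $W$ that have a neighbor outside $W$. A *boundary condition* $\xi$ specifies all bridges except those with both ends in $\Lambda$. We write $\mathsf P^\xi$ for the conditional measure.

The next lemma is the quantum Lee–Yang theorem of Asano and of Suzuki and Fisher [16], adapted to these boundary conditions.

**Lemma 3.** *For any finite set $D$ of points, $\mathsf E^\xi\prod_{y\in D}(1+z_y\sigma_y)\ne0$ when all ${\rm Re}\,z_y>0$.*

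*Proof.* Discretize time inside $\Lambda$. The sum over bridges and signs becomes a network of wires and four-leg gates, in which $\xi$ contributes only wires. Attach a variable $x$ to each leg, counted when its sign is minus. A wire has polynomial $1+x_1x_2$. A gate, representing either no bridge or one bridge, has polynomial

$$(1+x_1x_3)(1+x_2x_4)+s(1+x_1x_2)(1+x_3x_4),\qquad s\ge0.$$

Neither vanishes when all $|x_j|<1$. For the gate, divide by $(1+x_1x_2)(1+x_2x_4)$ and repeat the convexity argument of Lemma 1 with $M(x)=(1+x_3x)/(1+x_2x)$.

Joining two legs replaces $a_0+a_1x+a_2x'+a_3xx'$ by $a_0+a_3x$. This is the Asano contraction, which preserves the absence of zeros in the open unit polydisk.

Send the variables outside $D$ to 1 and the time step to 0. The limit polynomial is positive at $x\equiv1$, so by Hurwitz's theorem it has no zero in the open polydisk. Finally, put $x_y=(1-z_y)/(1+z_y)$. ∎

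The following estimate is the main tool. It shows that changing everything outside a box costs only a polynomial factor.

**Lemma 4.** *Let $\mathsf P$ and $\mathsf P'$ be the loop measures of two chains, open or periodic, whose couplings agree within $W$. Either measure may be conditioned on the bridges in a region not touching $\Lambda$. Then, for $u,v\in\Lambda$,*

$$\mathsf P(u\leftrightarrow v)\le C|\Lambda|^3\,\mathsf P'\big(u\leftrightarrow\partial\Lambda\cup\{v\}\big).\tag{9}$$

*Proof.* Fix boundary conditions $\xi$ and $\xi'$ for the two chains. Let $D$ consist of:

- the point $v$;
- all top and bottom points of $\Lambda$;
- the points immediately above and below each place where a bridge of $\xi$ or of $\xi'$ enters $\Lambda$ from the side.

Put $K=|D|$ and

$$m_\xi(z)=\frac{\mathsf E^\xi\big[\sigma_u\prod_{y\in D}(1+z\sigma_y)\big]}{\mathsf E^\xi\prod_{y\in D}(1+z\sigma_y)}.$$

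By Lemma 3, $m_\xi$ is analytic for ${\rm Re}\,z>0$, and $1+wm_\xi(z)\ne0$ there for every ${\rm Re}\,w>0$. Hence ${\rm Re}\,m_\xi\ge0$. Since $m_\xi$ is real on the real axis, Harnack's inequality in the half-plane gives

$$z\,m_\xi(1)\le m_\xi(z)\le m_\xi(1)/z,\qquad0<z\le1.\tag{10}$$

The same holds for $\xi'$.

At $z=1$, all signs on $D$ are fixed to $+1$. This fixes every strand entering the box, so the exterior contributes only a constant factor. A line fixed to $+1$ on both sides of a point imposes the same constraint whether or not an exterior bridge ends there. Therefore

$$m_\xi(1)=m_{\xi'}(1).\tag{11}$$

Letting $z\to0$ in the left inequality of (10) gives a bound of Newman's type [17]:

$$m_{\xi'}(1)\le\frac{dm_{\xi'}}{dz}(0)=\sum_{y\in D}\mathsf P^{\xi'}(u\leftrightarrow y).$$

All moments of the signs are nonnegative. At $z=1/K$, the numerator of $m_\xi$ is thus at least $\mathsf P^\xi(u\leftrightarrow v)/K$, and the denominator is at most $e$. Combining these facts with (11) and the right inequality of (10),

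$$\mathsf P^\xi(u\leftrightarrow v)\le eK^2m_\xi(1)\le eK^3\,\mathsf P^{\xi'}\big(u\leftrightarrow\partial\Lambda\cup\{v\}\big).$$

By Markov's inequality, we can choose $\xi'$ so that both the last probability and the number of entering bridges are at most three times their $\mathsf P'$-means. Now average over $\xi$. Property (F) gives $\mathsf EK^3\le C|\Lambda|^3$, which proves (9). ∎

## 4. Results of the comparison method

### 4.1 Coarse graining in the presence of weak bonds

Fix a large integer $\ell$ and let $L\ge L_0=5\ell$. Divide the ring into $n\ge5$ arcs with lengths in $[\ell,2\ell)$. Assign the bond $(x,x+1)$ to the arc containing $x$. Let $\mu_i$ be the sum of $\ln(1/J)$ over arc $i$.

Cutting time into intervals of length $\ell$ gives a square lattice of *cells*. The *block* of a cell is the $3\times3$ group of cells centered on it. A cell is *bad* if it contains a point $u$ with $R(u)\ge\ell/2$, and *good* otherwise. This depends only on the bridges in its block.

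Suppose first that all couplings in a block equal 1. We claim that, uniformly in the bridges outside the block,

$$\mathsf P(\text{central cell bad}\mid\text{outside bridges})\le\theta_\ell,\qquad\theta_\ell\to0\text{ as }\ell\to\infty.\tag{12}$$

To prove this, let $\Lambda$ be the block without its leftmost site, so that every bridge touching $\Lambda$ belongs to the block. Apply Lemma 4 with $\mathsf P'$ the pure ring of length $20\ell$. The Haldane gap and (8) give $\mathsf P(u\leftrightarrow v)\le C\ell^7e^{-c\ell}$ for $u$ in the central cell and $v\in\Lambda$ with $d(u,v)\ge\ell/4$. Lemma 2 then gives (12).

We now allow arbitrary couplings.

**Lemma 5.** *There are absolute choices of $\ell$ and $A$ with the following property. Consider independent bond percolation on $\mathbb Z_n\times\mathbb Z$, in which each of the edges going right and up from $(i,k)$ is closed with probability*

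$$q_i=0.9\,e^{-\nu_i},\qquad\nu_i=A(\mu_{i-1}+\mu_i+\mu_{i+1}).\tag{13}$$

*Let $\Pi_k$ be the probability that an open path joins rows $0$ and $k$. Then the ground-state autocorrelation of $S_x^z$ at time $k\ell$ is at most $\Pi_k$.*

*Proof.* Relative to the pure chain, the bridges in a cell $c$ carry the weight $w_c=\prod J\le1$, with one factor per bridge. Put $M=144\ell^2$, and put $\pi_c=e^{-M\mu_i}$ for $c$ in column $i$. Given the bridges, *mark* each cell independently with probability $\min(1,\pi_c/w_c)$. This is at least $\pi_c$, so the marks dominate independent Bernoulli variables $V_c$ with means $\pi_c$.

Condition on all marks, and consider a fully marked block. Given the bridges outside it, its law is the pure conditional law reweighted by a factor proportional to

$$\Phi=\prod_{c\in\text{block}}\min(1,w_c/\pi_c)\le1 .$$

If the block contains at most $M$ bridges, then $\Phi=1$. By (F), the mean number of bridges under the pure law is at most $72\ell^2$, so this event has probability at least $1/2$. Thus the central cell is bad with conditional probability at most $2\theta_\ell$, however weak the couplings are.

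Let $Y_c=1$ if $c$ is good or its block is not fully marked. Given the marks and all $Y_{c'}$ at cell distance at least 3, we have $Y_c=1$ with probability at least $1-2\theta_\ell$. The theorem of Liggett, Schonmann and Stacey [18] states that such a field dominates independent Bernoulli variables $U_c$ of mean $\rho$, where $\rho\to1$ as $\theta_\ell\to0$. This holds for every value of the marks. Hence the field of good cells dominates

$$U_c\prod_{c'\in\text{block}(c)}V_{c'},$$

with all $U$ and $V$ independent. Fix $\ell$ so that $1-\sqrt{1-\rho}\ge0.95$.

Let each cell own its right and upward edges. Write $U_c$ as the maximum of two independent Bernoulli variables, one for each edge it owns. Write $V_c$ as the maximum of 18 independent Bernoulli variables, one for each edge owned by a cell of its block. These have mean $\varphi(\pi_c)$, where $\varphi(p)=1-(1-p)^{1/18}$.

Declare an edge closed if all ten variables assigned to it equal 1. Different edges are then independent, and the owner of a closed edge is good. Since $\varphi(p)\ge p/18$ and $\varphi(p)\to1$ as $p\to1$, we have $\varphi(p)\ge0.999\,p^{C}$ on $(0,1]$. The closing probability is therefore at least (13) for a suitable $A$.

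A loop joining times $0$ and $k\ell$, with $k\ge1$, passes only through bad cells. It therefore traces an open path. The contribution of paths going the other way around the time circle vanishes as $\beta\to\infty$. Equation (7) completes the proof. ∎

### 4.2 Comparison with a layered Ising model

*Proof of Theorem 1.* By Lemmas 1 and 5, it suffices to show that $\Pi_k=O(e^{-gk})$ with $g\ge ce^{-CX}$. The prefactor may depend on the sample. Set $\varepsilon=1/(240A\ell)$ and $\mu=\sum_i\mu_i$.

If $\mu>2\varepsilon L$, then $X\ge\max(\mu/2,\varepsilon L)$. All vertical edges above a given row are closed with probability $\prod_i q_i\ge e^{-n-3A\mu}\ge e^{-CX}$. These events are independent for different rows, which settles this case.

Assume now that $\mu\le2\varepsilon L$. Every interval $I$ of the periodically continued chain satisfies $\sum_I\ln(1/J)\le X+2\varepsilon|I|$. Hence, for any $j+1$ consecutive columns,

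$$10\sum\nu_i\le30AX+(j+3)/2.\tag{14}$$

Consider the Ising model on the same cylinder with couplings $K_i$ given by $s_i:=\tanh K_i=1-q_i$. Its random-cluster measure dominates our percolation [19]. So connection probabilities are bounded by Ising correlations. Up to a constant, the row transfer matrix is

$$\mathcal T=e^{\sum K_i\tau_i^z\tau_{i+1}^z}\,e^{\sum h_i\tau_i^x},\qquad t_i:=\tanh h_i=\frac{q_i}{2-q_i},$$

where $\tau^x,\tau^z$ are Pauli matrices. Let $v_\pm$ be its largest eigenvalues in the sectors $\prod\tau_i^x=\pm1$. Then $\Pi_k=O((v_-/v_+)^k)$. Since $1-q_i\le0.1e^{9\nu_i}$,

$$s_i/t_i\le e^{-1+10\nu_i},\qquad1/t_i\le3e^{\nu_i}.\tag{15}$$

We use the free-fermion solution [20]. Let $\tilde{\mathcal T}$ equal $\mathcal T$ on the odd sector, and let it equal $\mathcal T$ with $K_n\to-K_n$ on the even sector. Its eigenvalues are $\exp(\frac12\sum_{m=1}^n\pm g_m)$ with $g_m\ge0$. The numbers $e^{\pm g_m}$ are the eigenvalues of a matrix $R_KR_h$ acting on vectors $(a_i,b_i)_{i=1}^n$. With $F$ exchanging the two entries of a pair:

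- $R_h$ acts on each pair $(a_i,b_i)$ as $e^{2h_iF}$;
- $R_K$ acts on each pair $(b_i,a_{i+1})$ as $e^{\pm2K_iF}$, where the signs will not matter.

Take an eigenvector $(a,b)$ with eigenvalue $1+\lambda\ge1$. Put $(a',b')=R_h(a,b)$, $\bar a=a+a'$ and $\bar b=b+b'$. The identity $e^{2hF}-1=\tanh h\,F(e^{2hF}+1)$ gives

$$a'_i-a_i=t_i\bar b_i,\qquad b_i'-b_i=t_i\bar a_i .$$

Normalize so that $\max_i(|\bar a_i|,|\bar b_i|)=1$. Then $|a_i|,|b_i|\le1$. The same identity for $R_K$ gives

$$\lambda b_i-t_i\bar a_i=\pm s_i(\bar a_{i+1}+\lambda a_{i+1}),\qquad
\lambda a_{i+1}-t_{i+1}\bar b_{i+1}=\pm s_i(\bar b_i+\lambda b_i).$$

It follows that

$$t_i|\bar a_i|\le s_i|\bar a_{i+1}|+2\lambda,\qquad t_{i+1}|\bar b_{i+1}|\le s_i|\bar b_i|+2\lambda .$$

Iterate the first inequality to the right and the second to the left. By (14) and (15) the remainders tend to zero, and

$$1\le6\lambda\sum_{j\ge0}e^{-j+30AX+(j+3)/2}\le C\lambda e^{30AX}.$$

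Thus every $g_m$ is at least $g:=ce^{-30AX}$.

This bound persists while the horizontal couplings are scaled continuously to zero. The largest eigenvalue $\tilde v$ of $\tilde{\mathcal T}$ stays simple along this path. Its eigenvector is even at zero coupling, so it is even throughout. Hence $v_-\le e^{-g}\tilde v$.

In the $\tau^x$ basis, $\mathcal T$ has nonnegative entries, and reversing $K_n$ cannot increase their absolute values. The Perron–Frobenius theorem gives $\tilde v\le v_+$. Therefore $v_-/v_+\le e^{-g}$. ∎

### 4.3 Edge states

Take two further couplings $J_*,J_{**}\in(0,1]$. Along with the ring $\mathcal R$ of Eq. (1), consider:

- the open chain $\mathcal E$, obtained from $\mathcal R$ by deleting $J_L$;
- the open chain $\mathcal O$ of $L+1$ sites, obtained by inserting $J_*$ in the middle of the coupling sequence of $\mathcal E$;
- the ring $\mathcal R'$ of $L+2$ sites, obtained by appending $J_L,J_{**}$ to the coupling sequence of $\mathcal O$.

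**Lemma 6.** *Let $a,b>0$ with $a+b<1$. For large $L$, if $\mathcal R$ and $\mathcal R'$ both have gap at least $L^{-a}$, then $\Delta_L^{\rm op}\le e^{-L^b}$.*

*Proof.* Choose $b<b'<1-a$ and put $T=e^{L^{b'}}$. Call a quantity *negligible* if it is $O(e^{-cL^{1-a}})$. This property survives multiplication by fixed powers of $T$. Suppose that $\Delta_L^{\rm op}>e^{-L^b}$. We show that every site $x$ of $\mathcal O$ then has a negligible autocorrelation at some time.

Suppose first that $x$ is at least $L/8$ from both ends. Compare $\mathcal O$ with $\mathcal R'$ in the box of radius $L/20$ around $(x,0)$. By Lemma 4 and (8), the autocorrelation at time $L/20$ is negligible.

Now let $x$ be within $L/8$ of the left end, and let $u$ be a point at $(x,0)$. Compare $\mathcal O$ with $\mathcal E$ in $\Lambda=[1,L/4]\times[-T,T]$. In $\mathcal E$, the loop of $u$ reaches the top or bottom of $\Lambda$ with probability at most $CLe^{-\Delta_L^{\rm op}T}$, which is negligible.

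If that loop reaches a point $y$ on the right side of $\Lambda$, then $R(y)\ge L/20$. Within distance $L/16$ of this side, $\mathcal E$ has the same couplings as $\mathcal R$. Lemma 4 and (8) make the two-point connections required in Lemma 2 negligible. By Lemma 2, reaching the side also has negligible probability.

Lemma 4 now shows that the autocorrelation of $x$ in $\mathcal O$ at time $T$ is negligible. The right end is treated in the same way.

However, $\mathcal O$ has a triplet ground state [10]. On this triplet, $S_x^z$ projects to $m_xS^z_{\rm tot}$ with $\sum_xm_x=1$. Some site therefore has autocorrelation at least $\frac23(L+1)^{-2}$ at all times. This is a contradiction. ∎

### 4.4 The low-gap tail and the disorder-induced phases

*Proof of Theorem 2(a).* The mean of $\ln(1/J)$ is $f\delta<\varepsilon$, and $J$ has finite negative moments of small order. So for some $\alpha>0$, the mean of $J^{-\alpha}$ is at most $e^{\alpha\varepsilon}$. For each starting bond, the exponentials of $\alpha$ times the partial sums in (4) form a nonnegative supermartingale. The maximal inequality and a union bound give

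$${\rm Prob}(X\ge x)\le Le^{-\alpha x}.$$

Theorem 1 yields (5), and hence $z'\le C_0/\alpha$. ∎

*Proof of Theorem 2(b).* Deleting two adjacent bonds leaves a free spin, and so a degenerate ground state. The spectrum of a single bond has width $3J$. Therefore $\Delta_L\le3(J_i+J_{i+1})$ for every $i$, and

$${\rm Prob}(\Delta_L\le t)\ge1-\big[1-f^2(t/6)^{2/\delta}\big]^{L/2}\qquad(t\le6).$$

This proves $z'\ge\delta/2$.

Suppose that $z'<a<1$. Draw $J_*$ and $J_{**}$ independently from the coupling distribution. Both $\mathcal R$ and $\mathcal R'$ are then samples of the random model, so Lemma 6 applies with probability tending to one. Letting $a$ decrease to $z'$ proves the statement about $\Delta_L^{\rm op}$.

To obtain $z'\ge\delta$, we cut the ring at its weakest bond. Let $G_0$ be the event that $J_L$ is the strict minimum in $\mathcal R$, and let $G\subset G_0$ be the event that it is the strict minimum in $\mathcal R'$. Both have probability $(1+o(1))/L$. By cyclic symmetry, conditioning on $G$ changes the probability of any translation-invariant event of either ring by $o(1)$.

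Fix $a'<\delta$. Given $G$, with probability tending to one, Lemma 6 applies and $J_L\le L^{-a'}$. On this event,

$$\Delta_L\le\Delta_L^{\rm op}+3J_L\le4L^{-a'}.$$

The event $\Delta_L\le4L^{-a'}$ is translation invariant, so its unconditional probability also tends to one. Hence $z'\ge\delta$. ∎

*Proof of Theorem 2(c).* For $f=1$ and $\alpha=1/(2\delta)$, the mean of $J^{-\alpha}$ equals $2\le e^{\alpha\varepsilon}$. The proof of (a) gives (5) and $z'\le2C_0\delta<1$. Part (b) then gives $z'\ge\delta$.

For the susceptibility, let $r=d(u,v)$ be large. If $r\ge L/10$, apply (6) to the ring itself. Otherwise, close the $4\lceil r\rceil$ couplings nearest to $u$ into an auxiliary ring, and apply Lemma 4 and (8) in a box of radius $\lceil r\rceil$.

In both cases, $\mathsf P(u\leftrightarrow v)\le Cr^7e^{-c\sqrt r}$ unless the ring used has gap below $r^{-1/2}$. By (5), this exception has probability

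$$O\big(r^{1-1/(4C_0\delta)}\big)=O(r^{-3}).$$

The mean correlation (7) is therefore integrable over space and imaginary time, uniformly in $L$. Up to a constant, this integral is the mean staggered susceptibility per site. ∎

## 5. Summary and comparison with previous work

Reference [4] inferred a nonsingular Griffiths phase from approximate decimation. Theorem 2 proves that this phase exists for the same couplings and distribution, on rings of unbounded length, and that $z'$ is of order $\delta$ as $\delta\to0$. Defining $\delta_1=\inf\{\delta:z'\ge1\}$ at $f=1$, we obtain

$$0<\delta_0\le\delta_1\le1 .$$

This is consistent with the estimates $0.29(6)$ of Ref. [4] and $0.45$–$0.5$ of Ref. [5].

Wherever $z'<1$, opening the ring makes the first gap smaller than any power of $L$. This is the edge-state signature of the Haldane phase, whose topological character in the pure chain is treated in Ref. [21]. It also shows that the exact first gap of an open chain cannot measure $z'$ asymptotically in this regime, which supports the use of the second gap in Ref. [5].

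Layered Ising models and percolation with disorder constant in time are established tools for Griffiths effects [22]. Gap bounds through sums of products of coupling ratios, like the one in Section 4.2, are known for transverse-field Ising chains [23]. Lemmas 4 and 5 make these tools applicable to the Heisenberg antiferromagnet with arbitrarily weak bonds.

The computer-assisted gap theorem [7] enters only through Eq. (12), and Theorem 2(b) does not depend on it. Our constants are far from optimal, so we do not determine $\delta_1$ numerically. We establish the singular Griffiths regime only for diluted disorder. Its existence at $f=1$, the existence of the RSP, and the critical exponents remain unproved.
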